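\documentclass{article}
\usepackage{amsmath,amssymb}
\def\ud{\mathrm{d}}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}
\def\X{{\bf X}}
\def\PP{{\bf P}}

\begin{document}
\begin{center}
{\large\bf On the statement ``opposite momenta lead to opposite directions''
at a given level of confidence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how far the fragments of a decaying system of mass $M$ can deviate
from opposite directions if, with high probability, the source lies within a
radius $a$ and the total momentum is smaller than $b$. Struyve {\em et al.}\
found that the standard deviations due to these two causes add in quadrature.
We show that confidence radii obey a different law,
$Y_0^{2/3}=a^{2/3}+(bt/M)^{2/3}$. In every state, the probability that a
component of the centre of mass exceeds $Y_0$ at time $t$ is at most six times
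the sum of the probabilities that $a$ and $b$ are exceeded. No smaller radius
admits such a bound with a constant independent of $ab/\hbar$. In particular
the classical radius $a+bt/M$ does not. For large $ab/\hbar$ we also find the
optimal radius at each level of confidence, and the exact exponential rate of
the largest probability of a classically forbidden misalignment. Peres' standard
quantum limit reappears as a necessary third contribution, with a sharp
constant. For isotropic sources the bound holds along entire Bohmian
trajectories.
\end{abstract}

\section{Introduction}
The experiment that Popper proposed as a test of quantum mechanics \cite{popper}
needs a source whose particle pairs fly apart in opposite directions. This is a
delicate requirement, because the centre of mass $\X$ of a pair does not commute
with its total momentum $\PP$. Collett and Loudon showed that the resulting
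uncertainty in the position of the source undermines the proposal
\cite{collett}.

Peres argued by stationary phase that opposite momenta nevertheless lead to
opposite directions \cite{peres}. He listed two errors, the spread of $\PP$ and
a transversal deviation of the order of the standard quantum limit
$\sqrt{ht/m}$. Struyve, De Baere, De Neve and De Weirdt \cite{struyve} pointed
out that this list is adequate only at large distances, since it leaves out the
size of the source. For free fragments with a real and symmetric momentum
wavefunction they obtained
\begin{equation}
\Delta X_j(t)^2=\Delta X_j(0)^2+\tau^2\Delta P_j^2,\qquad \tau=t/M,
\label{var}
\end{equation}
where $M$ is the total mass. They estimated the angular deviation by dividing
this width by the distance travelled. Sancho extended the estimate to a model
with an interaction \cite{sancho}.

A variance gives only weak control of rare events, and it is infinite for a
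wavefunction cut off by a sharp aperture. We therefore ask within which angle
all but a prescribed small fraction of the pairs will be found. Put
\begin{equation}
\alpha=\Pr(|\X(0)|>a),\qquad \beta=\Pr(|\PP|>b).
\end{equation}
Classical mechanics answers with the inequality
\begin{equation}
\Pr(|\X(t)|>a+b\tau)\le\alpha+\beta .
\label{cl}
\end{equation}
Hofmann showed in one dimension that quantum states can violate Eq.~(\ref{cl})
by about $0.07$, in a regime where $ab\ll\hbar$ and $\alpha,\beta$ are near
$1/2$ \cite{hofmann}. With half-lines in place of intervals, the violation is a
generalization of quantum backflow \cite{bracken}. It was studied by Trillo, Le
and Navascu\'es \cite{trillo} and by Paterek and Goussev \cite{paterek}, who
find numerically that its maximum is $0.128$. These works concern the difference
between the two sides of the inequality, and give no upper bound that vanishes
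with $\alpha$ and $\beta$. Such a bound does follow from the uncertainty
relation of Landau and Pollak \cite{landau}, or from the related observability
inequalities \cite{wang}, which have the form $1\le C(\alpha+\beta)$. But here
the best constant is $C=e^{(2+o(1))ab/\hbar}$ \cite{fuchs}.

In section 2 we prove a bound with an absolute constant. For each component, in
every state,
\begin{equation}
\Pr(|X_j(t)|>Y_0)\le 6(\alpha+\beta),\qquad
Y_0=\big(a^{2/3}+(b\tau)^{2/3}\big)^{3/2}.
\label{main}
\end{equation}
This is the first of a family of inequalities, which also yields, for every
$0<\eta<1$,
\begin{equation}
\Pr\bigg(|X_j(t)|>a+b\tau+\sqrt{\frac{2\hbar\tau}{\pi}\ln\frac1\eta}\,\bigg)
\le 6(\alpha+\beta)+4\eta .
\label{sql}
\end{equation}
An exact identity converts such bounds into bounds on the angle between the
fragments. We assume no symmetry of the state and no finite moments, and the
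fragments may interact with each other.

In section 3 we compute, to exponential accuracy for large $ab/\hbar$, the
largest probability of a deviation beyond the classical radius. It follows that
the radius $Y_0$ in Eq.~(\ref{main}) and the constant $2/\pi$ in
Eq.~(\ref{sql}) are optimal, even among the real and symmetric states for which
Eq.~(\ref{var}) holds. Section 4 discusses the short and long distance regimes,
and section 5 the Bohmian trajectories. The extremal wavefunctions are
constructed in the Appendix.

Several of our tools are classical. The phase function used below is the WKB
phase of the prolate spheroidal functions, whose asymptotics go back to Slepian
\cite{slepian}; see \cite{kulikov} for recent estimates of the associated
eigenvalues. The use of a conformal map to majorize entire functions is due to
Akhiezer and Levin, and the construction of an entire function from a density
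of zeros is standard \cite{levin}. To our knowledge the bounds for the
propagated state are new.

\section{Opposite momenta and the probability of opposite directions}
Consider two nonrelativistic fragments with masses $m_1,m_2$ and Hamiltonian
$\PP^2/2M+H_{\rm int}$, where $H_{\rm int}$ acts only on the relative and
internal variables. Then $\X(t)=\X(0)+\tau\PP$. Suppose that the fragments are
detected at time $t>0$ at ${\bf r}_1$ and ${\bf r}_2$, and let $\theta$ be the
angle between ${\bf r}_1$ and $-{\bf r}_2$. Squaring
$M\X=m_1{\bf r}_1+m_2{\bf r}_2$ gives
\begin{equation}
|\X|^2=\frac{(m_1r_1-m_2r_2)^2}{M^2}+D^2,\qquad
D=\frac{2\sqrt{m_1m_2r_1r_2}}{M}\,\sin\frac\theta2 .
\label{geom}
\end{equation}
We call $D$ the transversal deviation. It never exceeds $|\X|$. For equal masses
detected at a common distance $R$ it equals $R\sin(\theta/2)$.

To state the result we need a parameter $c$ with $0\le c<b$, which will fix the
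level of confidence. For $\Im p>0$ define, with the principal square root,
\begin{equation}
\xi(p)=a\sqrt{\frac{p^2-c^2}{p^2-b^2}} .
\end{equation}
Its boundary values are positive for $|p|<c$ and for $|p|>b$. They equal
$-i|\xi|$ on $(c,b)$ and $i|\xi|$ on $(-b,-c)$. Put
\begin{equation}
A(c)=\int_0^c\xi\,\ud p,\qquad S(c)=\int_c^b|\xi|\,\ud p,\qquad
Y(c)=\min_{q>b}\,[\xi(q)+\tau q].
\label{ASY}
\end{equation}
As $c$ runs from $0$ to $b$, the action $A$ increases from $0$ to $ab$ and $S$
decreases from $ab$ to $0$. The radius $Y$ decreases from $Y(0)$ to $a+b\tau$.
The substitution $q=b/\sin\phi$ shows that
\[
Y(0)=\min_{0<\phi<\pi/2}\Big(\frac a{\cos\phi}+\frac{b\tau}{\sin\phi}\Big)=Y_0 .
\]
For each integer $n$ with $0\le n<2ab/\pi\hbar$, define $c_n$ by
$A(c_n)=n\pi\hbar/2$. Put $\eta_0=0$, and $\eta_n=e^{-2S(c_n)/\hbar}$ for
$n\ge1$.

\medskip\noindent
{\bf Result 1.} {\em Let $\hat x,\hat p$ be a canonical pair. In every state}
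\begin{equation}
\Pr\big(|\hat x+\tau\hat p|>Y(c_n)\big)\le
6\big[\Pr(|\hat x|>a)+\Pr(|\hat p|>b)\big]+2\eta_n .
\label{r1}
\end{equation}
{\em For the decaying system, and every $y>Y(c_n)$,}
\begin{equation}
\Pr(D>y)\le\Pr(|\X(t)|>y)\le\frac{y}{y-Y(c_n)}\,(6\alpha+6\beta+2\eta_n).
\label{r1b}
\end{equation}

Eq.~(\ref{main}) follows from the case $n=0$. To deduce Eq.~(\ref{r1b}), apply
Eq.~(\ref{r1}) to the components along a unit vector ${\bf e}$ and average over
${\bf e}$. If $|\X|>y>Y$, the fraction of directions with
$|{\bf e}\cdot\X|>Y$ is $1-Y/|\X|\ge1-Y/y$.

Eq.~(\ref{r1}) is an operator inequality between spectral projections, so it
survives mixing and the addition of other degrees of freedom. It is therefore
enough to prove it for a normalized $\psi\in L^2(\mathbb R)$. We write
$\alpha_1$ and $\beta_1$ for the two probabilities on its right hand side.

We use three facts about the Hardy space $H^2$ of the upper half-plane, with
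$\|h\|$ the $L^2$ norm on the real axis \cite{duren}.
\begin{itemize}
\item[(i)] For $k\in L^2(0,\infty)$, the function
$h(p)=(2\pi\hbar)^{-1/2}\int_0^\infty k(s)e^{ips/\hbar}\ud s$ lies in $H^2$ and
$\|h\|=\|k\|$.
\item[(ii)] Every $h\in H^2$ satisfies $\int_{\mathbb R}h^2\,\ud p=0$.
\item[(iii)] If $\Gamma$ is a semicircle with its centre on the real axis, then
\begin{equation}
\int_\Gamma|h|^2|\ud p|\le\kappa\|h\|^2
\label{FR}
\end{equation}
with $\kappa=1/2$. This is the Fej\'er--Riesz inequality, transported from the
disc by a M\"obius map. By Carleson's embedding theorem, Eq.~(\ref{FR}) also
holds for any finite polygonal path in the half-plane, with some finite
$\kappa$.
\end{itemize}

\medskip\noindent
{\em The phase function.} Define
\begin{equation}
\Theta(p)=iS(c)+\int_0^p\xi(p')\,\ud p',\qquad u=\Im\Theta .
\end{equation}
The function $\Theta$ is continuous on the closed upper half-plane. The
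difference $\Theta(p)-ap$ is bounded there, because $\xi=a+O(p^{-2})$. On the
real axis $u$ is even. It equals $S$ for $|p|\le c$, decreases with $|p|$ on
the two gaps $c<|p|<b$, and vanishes for $|p|\ge b$. On the gaps
$\Re\Theta=\pm A$. The Poisson formula gives
\begin{equation}
u(p)=\Im p\,\bigg[a+\frac1\pi\int_{-b}^b\frac{u(s)\,\ud s}{|p-s|^2}\bigg].
\label{poisson}
\end{equation}
Differentiating with respect to $\Im p$ at a real point $q>b$, we find
\begin{equation}
\xi(q)=a+\frac1\pi\int_{-b}^b\frac{u(s)\,\ud s}{(q-s)^2}.
\label{xiq}
\end{equation}

\medskip\noindent
{\em A weighted norm.} Write $\psi=\psi_{\rm in}+\psi_{\rm out}$, where
$\psi_{\rm in}$ is the restriction of $\psi$ to $[-a,a]$. The momentum
wavefunction $G$ of $\psi_{\rm in}$ is entire, and
\[
\int_{|p|>b}|G|^2\ud p\le(\sqrt{\alpha_1}+\sqrt{\beta_1})^2
\le2(\alpha_1+\beta_1).
\]
By (i), $Ge^{iap/\hbar}\in H^2$. Hence $f=Ge^{i\Theta/\hbar}\in H^2$. We claim
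that for $c=c_n$
\begin{equation}
\|f\|^2=\int_{\mathbb R}|G|^2e^{-2u/\hbar}\ud p\le4(\alpha_1+\beta_1)+2\eta_n .
\label{weight}
\end{equation}
Write $G=G_1+iG_2$, with $G_1$ and $G_2$ real on the real axis. Both are again
Fourier transforms of functions supported in $[-a,a]$, so
$f_j=G_je^{i\Theta/\hbar}\in H^2$. Since $A=n\pi\hbar/2$, we have
$f_j^2=(-1)^n|f_j|^2$ on both gaps. By (ii), the integral of $|f_j|^2$ over the
gaps is therefore at most its integral over the rest of the axis. The same is
true of $|f|^2=|f_1|^2+|f_2|^2$. The region $|p|>b$ contributes at most
$2(\alpha_1+\beta_1)$ to $\|f\|^2$. The region $|p|<c_n$, which is empty for
$n=0$, contributes at most $\eta_n$. This proves Eq.~(\ref{weight}).

\medskip\noindent
{\em Deformation of the momentum integral.} In this step $c$ and $y>0$ are
arbitrary. Let $Q$ be the projection on $|\hat p|\le q$, with $q>b$. Then
\[
\psi=Q\psi_{\rm in}+\big[Q\psi_{\rm out}+(1-Q)\psi\big].
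\]
The two terms in the bracket are orthogonal, so the bracket has squared norm at
most $\alpha_1+\beta_1$. Put
\begin{equation}
\Phi_y(p)=\Theta(p)+\tfrac12\tau p^2-yp,\qquad
V_y=\Im\Phi_y=u+(\tau\Re p-y)\Im p .
\end{equation}
By Cauchy's theorem, the freely evolved function $Q\psi_{\rm in}$ takes at the
point $y+s$ the value
\[
T(s)=(2\pi\hbar)^{-1/2}\int_\Gamma f\,e^{-i\Phi_y/\hbar}e^{ips/\hbar}\,\ud p ,
\]
where $\Gamma$ is any path from $-q$ to $q$ in the upper half-plane. Take $k$
with compact support and $h$ as in (i). The Cauchy--Schwarz inequality and
Eq.~(\ref{FR}) give
\[
\Big|\int_0^\infty kT\,\ud s\Big|
=\Big|\int_\Gamma f\,e^{-i\Phi_y/\hbar}h\,\ud p\Big|
\le\kappa\,e^{\max_\Gamma V_y/\hbar}\,\|f\|\,\|k\| .
\]
This bounds the norm of the evolved function on $(y,\infty)$. Reflecting $\psi$
gives the same bound on $(-\infty,-y)$, because $u$ is even. Adding the bracket,
we obtain
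\begin{equation}
\Pr(|\hat x+\tau\hat p|>y)\le2(\alpha_1+\beta_1)
+4\kappa^2e^{2\max_\Gamma V_y/\hbar}\,\|f\|^2 .
\label{key}
\end{equation}

\medskip\noindent
{\em The choice of path.} Let $q$ be the minimizer in Eq.~(\ref{ASY}), let
$y=Y(c)$, and let $\Gamma$ be the semicircle $|p|=q$. For $p\in\Gamma$ and
$|s|\le b$,
\[
\frac1{|p-s|^2}+\frac1{|p+s|^2}=\frac{2(q^2+s^2)}{|p^2-s^2|^2}
\le\frac1{(q-s)^2}+\frac1{(q+s)^2}.
\]
Since $u$ is even and nonnegative on the real axis, Eqs.~(\ref{poisson}) and
(\ref{xiq}) give $u(p)\le\xi(q)\Im p$. Thus, on $\Gamma$,
\[
V_y(p)\le[\xi(q)+\tau q-Y(c)]\Im p=0 .
\]
We now take $c=c_n$ and insert $\kappa=1/2$ and Eq.~(\ref{weight}) into
Eq.~(\ref{key}). This gives Eq.~(\ref{r1}) and completes the proof of Result 1.

\medskip
It remains to derive Eq.~(\ref{sql}). The substitution
$p^2=b^2-(b^2-c^2)\sin^2\phi$ gives
\begin{equation}
S=a(b^2-c^2)\int_0^{\pi/2}\frac{\cos^2\phi\,\ud\phi}
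{\sqrt{b^2-(b^2-c^2)\sin^2\phi}}\ge\frac{\pi a(b^2-c^2)}{4b}.
\label{Sint}
\end{equation}
For $q>b$ it follows that
\[
\xi(q)\le a+\frac{a(b^2-c^2)}{2(q^2-b^2)}\le a+\frac{S}{\pi(q-b)},
\]
and hence
\begin{equation}
Y(c)\le a+b\tau+2\sqrt{\tau S/\pi}.
\label{Ybound}
\end{equation}
Given $\eta$, fix $S=\frac\hbar2\ln(1/\eta)$ and consider the enlarged
half-widths $\Lambda a$ and $\Lambda b$. The action $A$ that belongs to this $S$
is continuous in $\Lambda$ and tends to infinity. So it is a multiple of
$\pi\hbar/2$ along a sequence $\Lambda\to\infty$. After a translation in phase
space, Eq.~(\ref{r1}) applies to the intervals $[a-2\Lambda a,a]$ and
$[b-2\Lambda b,b]$, with $\eta_n=\eta$. Using Eq.~(\ref{Ybound}) and letting
$\Lambda\to\infty$, we get
\[
\Pr\big(\hat x+\tau\hat p>a+b\tau+2\sqrt{\tau S/\pi}\big)
\le6\big[\Pr(\hat x>a)+\Pr(\hat p>b)\big]+2\eta .
\]
Adding the mirror image of this inequality gives Eq.~(\ref{sql}).

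\section{The largest possible deviation from opposite directions}
We now show that the radii $Y(c)$ cannot be reduced, and determine what happens
inside them. Fix the masses, $a$, $b$, $\tau$ and $0<c<b$, and write $S=S(c)$
and $Y=Y(c)$. We let $\hbar\to0$, which amounts to $ab/\hbar\to\infty$ at fixed
values of the other dimensionless ratios. Put
\begin{equation}
\eta=e^{-2S/\hbar},\qquad
W(y)=\sup\{\Pr(D>y):\ \alpha\le\eta,\ \beta\le\eta\},
\end{equation}
where the supremum runs over all states of the pair. The values $0<S<ab$ cover
all exponential rates up to the limit set by the uncertainty principle
\cite{landau,fuchs}.

\medskip\noindent
{\bf Result 2.} {\em For $a+b\tau\le y<Y$, the equation $\xi(p)+\tau p=y$ has
exactly one root $p_*(y)$ with positive real and imaginary parts, and}
\begin{equation}
\lim_{\hbar\to0}\frac\hbar2\ln\frac{W(y)}{\eta}=v(y),\qquad
v(y)=\int_y^Y\Im p_*(y')\,\ud y'>0 .
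\label{r2}
\end{equation}
{\em The same limit is found if $D$ is replaced by $|\X(t)|$ or $|X_j(t)|$. For
free fragments it is attained by isotropic states with a real and symmetric
momentum wavefunction.}

\medskip\noindent
{\em The saddle point.} Put $w(p)=\xi(p)+\tau p$, so that $\Phi_y'=w-y$. We work
in the slightly larger range $ac/b+b\tau<y<Y$. Follow $w-y$ around the boundary
of a large quarter-disc in the first quadrant, indented at $b$. It is negative
on $[0,c]$, where $\xi\le ac/b$, and it has negative imaginary part on $(c,b)$.
Along the indentation its argument goes from about $-\pi/2$ to $0$. It is
positive for $p>b$, because $y<Y$. Along the large arc its argument grows to
about $\pi/2$, and on the imaginary axis its imaginary part is positive. The
argument thus increases by $2\pi$ in total. So there is exactly one root $p_*$.
It is simple, and hence depends smoothly on $y$ and on the parameters.

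Let $q$ be the minimizer in Eq.~(\ref{ASY}). Then $w(q)=Y$ and $w'(q)=0$, while
$w''(q)>0$ by Eq.~(\ref{xiq}). For $y$ just below $Y$ there is therefore a root
near $q+i\sqrt{2(Y-y)/w''(q)}$, and by uniqueness this is $p_*$. It follows that
$V_y(p_*)\to0$ as $y\to Y$. Since $\ud V_y(p_*)/\ud y=-\Im p_*$, we conclude
that
\begin{equation}
V_y(p_*)=v(y)>0 .
\label{height}
\end{equation}

\medskip\noindent
{\em A path through the saddle point.} We claim that for large $\rho$ there is a
polygonal path $\Gamma$ from $-\rho$ to $\rho$ in the upper half-plane that
crosses $p_*$ in the direction of steepest descent of $V_y$, and on which
$V_y<v$ except at $p_*$.

Let $B$ be the closed upper half-disc of radius $\rho$. On its arc
$V_y(\rho e^{i\phi})=\frac12\tau\rho^2\sin2\phi+O(\rho)$, and this expansion may
be differentiated in $\phi$. Hence $\{V_y\ge v\}$ meets the arc in a single
interval. On the diameter $V_y=u$, which is nonincreasing in $|p|$ and vanishes
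at $\pm\rho$. So every boundary point with $V_y<v$ is connected to $\rho$ or to
$-\rho$ within $E=\{p\in B:V_y<v\}$. By the minimum principle every component
of $E$ reaches the boundary of $B$, and therefore contains $\rho$ or $-\rho$.

Near $p_*$ the set $E$ consists of two opposite sectors. If they belonged to the
same component, there would be a simple closed curve through $p_*$ on which
$V_y\le v$ and which encloses points with $V_y>v$. This contradicts the maximum
principle. Thus one sector is connected to $-\rho$ and the other to $\rho$, as
claimed.

\medskip\noindent
{\em The upper bound.} Apply Eq.~(\ref{key}) with this path, which does not
depend on $\hbar$. Choose $n=n(\hbar)$ so that $c_n\to c$. The function $u$ for
$c_n$ then converges uniformly on the real axis to the function $u$ for $c$.
For $\alpha_1,\beta_1\le\eta$, Eq.~(\ref{weight}) therefore gives
$\|f\|^2\le\eta\,e^{o(1/\hbar)}$, uniformly in the state. Consequently
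\[
\Pr(|\hat x+\tau\hat p|>y)\le\eta\,e^{2(v(y)+o(1))/\hbar}.
\]
We use this at a radius $y'$ slightly below $y$, average over directions as for
Eq.~(\ref{r1b}), and let $y'\to y$ after $\hbar\to0$. This proves the upper
bound in Eq.~(\ref{r2}) for $|\X(t)|$, and hence for $D$ and $|X_j(t)|$.

\medskip\noindent
{\em The lower bound.} In the Appendix we construct normalized odd wavefunctions
$\varphi$ on the line, with real momentum wavefunction, such that
\begin{gather}
\Pr(|\hat x|>a+4\hbar)=0,\qquad
\Pr(|\hat p|>b)\le e^{-2(S+o(1))/\hbar},\nonumber\\
\Pr(y\le|\hat x+\tau\hat p|\le y+\hbar)\ge e^{2(v(y)-S+o(1))/\hbar},
\label{states}
\end{gather}
in any fixed system of units. We apply this construction with parameters $a'<a$,
$S'>S$ and $y'>y$, all close to the original ones. Take for the centre of mass
the wavefunction
\[
\Psi(\X)=\frac{\varphi(|\X|)}{\sqrt{2\pi}\,|\X|}.
\]
Its free evolution is obtained by evolving $\varphi$. The distributions of
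$|\X(t)|$ and $|\PP|$ are those of $|\hat x+\tau\hat p|$ and $|\hat p|$. For
small $\hbar$ we thus have $\alpha=0$ and $\beta\le\eta$.

Multiply $\Psi$ by a wavefunction $\chi$ of ${\bf r}={\bf r}_1-{\bf r}_2$ for
which $r\ge r_0$ at time $t$ with probability at least $1/2$. For free fragments
$\chi$ can be a sufficiently narrow real Gaussian at $t=0$. The fragments then
start together, and the momentum wavefunction of the pair is real and symmetric
up to a constant phase. For bounded $\X$ and large $r$, Eq.~(\ref{geom}) becomes
\[
D^2=|\X|^2-(\X\cdot{\bf r}/r)^2+O(1/r).
\]
The direction of $\X$ is uniformly distributed and independent of $|\X|$ and
${\bf r}$. So if $r_0$ is a large enough constant, a fixed positive fraction of
the pairs with $y'\le|\X|\le y'+\hbar$ have $D>y$. Likewise a fixed positive
fraction have $|X_j|>y$. Letting first $\hbar\to0$ and then
$(a',S',y')\to(a,S,y)$ completes the proof of Result 2.

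\medskip
We draw three consequences. The first is that the radius in Eq.~(\ref{main}) is
optimal. If $y<Y_0$, then $y<Y(c)$ for some small $c>0$. By Result 2, and
monotonicity in $y$, the ratios of $\Pr(D>y)$ and $\Pr(|X_j(t)|>y)$ to
$\alpha+\beta$ can then be exponentially large in $ab/\hbar$.

The second concerns moderate levels of confidence, $S\ll ab$. As $c\to b$,
Eq.~(\ref{Sint}) gives $S\sim\pi a(b-c)/2$. With $p=b+\zeta\sqrt{S/\pi\tau}$ we
find
\[
w(p)=a+b\tau+\sqrt{\tau S/\pi}\,\big(\zeta+\zeta^{-1}+o(1)\big),
\]
locally uniformly for $\zeta\ne0$. Since $w$ is convex on $(b,\infty)$, it
follows that $Y-a-b\tau\sim2\sqrt{\tau S/\pi}$. So the constant $2/\pi$ in
Eq.~(\ref{sql}) cannot be lowered, whatever constants replace $6$ and $4$. At
the classical radius $y=a+b\tau$ the root tends to $\zeta=i$, and
Eq.~(\ref{height}) gives
\[
v(a+b\tau)\sim\frac S\pi\Im\int_1^i(\zeta+\zeta^{-1})\,\ud\zeta=\frac S2 .
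\]
Letting first $\hbar\to0$ and then $S/ab\to0$, we therefore have
\begin{equation}
W(a+b\tau)=\eta^{1/2+o(1)},
\end{equation}
where classical mechanics allows at most $2\eta$.

The third is a violation of classical propagation that occurs almost with
certainty. Take $a+b\tau\le y<Y$, and consider a run of
$N\approx e^{(2S-v(y))/\hbar}$ independent pairs in a state that attains the
rate in Eq.~(\ref{r2}). Then $N\eta\to0$ while $N\Pr(D>y)\to\infty$. Each of the
following statements thus holds with probability tending to one. If the initial
centres of mass are measured, all lie within $a$. If the total momenta are
measured, all lie within $b$. If the fragments are detected at time $t$, some
pair has $D>y$. No classical ensemble has all three properties.

\section{Short and long distances and the experiment of Pittman {\em et al.}}
Struyve {\em et al.}\ place the border between the short and the long distance
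regime where the source and the momentum spread contribute equally
\cite{struyve}. In our notation this happens at $t_0=Ma/b$. At that time
addition in quadrature gives the radius $\sqrt2\,a$ and the classical rule gives
$2a$, whereas $Y_0=2\sqrt2\,a$. For $t\gg t_0$,
\begin{equation}
\frac{Y_0}{b\tau}=\big(1+(t_0/t)^{2/3}\big)^{3/2}
=1+\tfrac32(t_0/t)^{2/3}+\dots
\end{equation}
The relative contribution of the source to the guaranteed angle thus decays as
$t^{-2/3}$, compared with $t^{-2}$ in Eq.~(\ref{var}) and $t^{-1}$ in classical
mechanics. It falls to ten percent at $t\approx60\,t_0$, compared with
$2.2\,t_0$ and $10\,t_0$. These figures describe the worst case at fixed $t/t_0$
as $ab/\hbar\to\infty$. For a given error probability $\eta$ the relevant radius
is $Y(c)$ with $S(c)=\frac\hbar2\ln(1/\eta)$.

The bounds on single components also apply to degenerate photon pairs, such as
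those used by Pittman {\em et al.}\ \cite{pittman}, as long as they propagate
freely and paraxially. Each transverse coordinate of their midpoint obeys the
free Schr\"odinger equation with $\hbar\tau=z/k$, where $z$ is the distance from
the crystal and $k$ is the pump wavenumber. For a Gaussian pump with its waist
at the crystal, addition in quadrature is exact at every level of confidence.
Eqs.~(\ref{main}) and (\ref{sql}) hold whatever the profile of the pump.

\section{Bohmian trajectories from a confined source}
In Bohmian mechanics \cite{bohm}, fragments in an eigenstate $\PP={\bf 0}$ move
in exactly opposite directions \cite{struyve}. Such a state is not normalizable,
and its source fills all space. Result 1 gives a counterpart for a confined
source.

Consider free fragments in a normalized state $\Psi(\X)\chi({\bf r})$, with both
factors in the Schwartz class and $\Psi$ spherically symmetric. Almost all
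trajectories exist for all times \cite{berndl}. The Bohmian centre of mass
$\X_B$ has velocity $(\hbar/M)\Im(\nabla\Psi/\Psi)$, which is radial. By the
continuity equation, the quantity
\[
\sigma=\int_{|\X|>|\X_B(t)|}|\Psi(\X,t)|^2\,\ud^3X
\]
is constant along each trajectory. In quantum equilibrium it is uniformly
distributed on $(0,1)$. Apply Eq.~(\ref{r1}) with $n=0$ to the odd extension of
the radial function $|\X|\Psi$. It shows that $\sigma\le6(\alpha+\beta)$ as soon
as $|\X_B(t)|>Y_0(t)$ at a single time. With Eq.~(\ref{geom}) we obtain, for the
deviation $D_B$ of the Bohmian particles,
\begin{equation}
\Pr\Big(D_B(t)\le\big(a^{2/3}+(bt/M)^{2/3}\big)^{3/2}
\ \text{for all }t>0\Big)\ge1-6(\alpha+\beta).
\end{equation}
The extremal states of section 3 are isotropic products, and they can be
approximated in norm by states of the present form. Since the Bohmian positions
are distributed as $|\psi|^2$, this envelope cannot be lowered at any value of
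$t/t_0$, even if $6$ is replaced by another absolute constant.

\section{Conclusions}
We have bounded the probability that the fragments of a decay miss opposite
directions, using only confidence regions for the source and for the total
momentum. The size of the source, stressed by Struyve {\em et al.}, and the two
errors named by Peres all contribute, as Eq.~(\ref{sql}) shows. The optimal
radius is $Y(c)$. It grows from the classical value $a+bt/M$ to
$(a^{2/3}+(bt/M)^{2/3})^{3/2}$ as the level of confidence approaches the limit
set by the uncertainty principle. The inequalities of section 2 hold for all
values of $ab/\hbar$, while the optimality of the radii refers to the limit of
large $ab/\hbar$. We do not claim that the factor $6$, or the geometric factor
in Eq.~(\ref{r1b}), is the best possible.

\appendix
\section*{Appendix}
We construct the states in Eq.~(\ref{states}). The parameters $0<c<b$ and $y$
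and the path $\Gamma$ are those of section 3. We use fixed units with $\hbar<1$,
and $C$ denotes positive constants independent of $\hbar$.

\medskip\noindent
{\em The zeros.} For $s\ge0$ let $J(s)=\Re\Theta(s)=\int_0^s\Re\xi$. This
function is continuous and nondecreasing. For $\nu>0$ let $z(\nu)$ be the
smallest $s$ with $J(s)=\pi\nu$. Then $\nu/C\le z(\nu)\le C\nu$. For $\Im p>0$,
\begin{equation}
\int_0^\infty\ln\Big(1-\frac{p^2}{z(\nu)^2}\Big)\ud\nu=-i\Theta(p)-S .
\label{pot}
\end{equation}
Indeed, both sides vanish as $p\to0$, and the derivative of the left hand side
is
\[
\frac1\pi\int_0^\infty\frac{2p}{p^2-s^2}\Re\xi(s)\,\ud s=-i\xi(p).
\]
The last equality follows from the Schwarz integral formula for $\xi-a$, which
belongs to the Hardy space $H^{3/2}$. By continuity, the real part of
Eq.~(\ref{pot}) also holds for real $p$. Define the even entire function
\begin{equation}
\Pi(p)=\prod_{k=1}^\infty\Big(1-\frac{p^2}{z(k\hbar)^2}\Big).
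\end{equation}
Then $\hbar\ln\Pi$ is a Riemann sum for the integral in Eq.~(\ref{pot}). The
integrand is $O(|\ln\nu|)$ near zero and $O(\nu^{-2})$ at infinity, so dominated
convergence gives
\begin{equation}
\hbar\ln\Pi(p)\to-i\Theta(p)-S
\label{conv}
\end{equation}
locally uniformly for $\Im p>0$. On the imaginary axis the integrand is
nonincreasing in $\nu$, so that
$|\Pi(p)|\le\Pi(i|p|)\le e^{(u(i|p|)-S)/\hbar}$. Hence $\Pi$ has exponential
type at most $a/\hbar$.

\medskip\noindent
{\em A bound on the real axis.} Fix $p>0$. Put
$\ell(\nu)=\ln|1-p^2/z(\nu)^2|$ and $\nu_0=J(p)/\pi$, and let $j$ be the integer
part of $\nu_0/\hbar$. The function $\ell$ is nonincreasing on $(0,\nu_0]$ and
nondecreasing on $(\nu_0,\infty)$. We bound $\hbar\ell(k\hbar)$ by the integral
of $\ell$ over $[(k-1)\hbar,k\hbar]$ if $k\le j$, and over
$[k\hbar,(k+1)\hbar]$ if $k>j$. With Eq.~(\ref{pot}) this gives
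\[
\hbar\ln|\Pi(p)|\le u(p)-S-\int_{j\hbar}^{(j+1)\hbar}\ell(\nu)\,\ud\nu .
\]
Since $\Re\xi(s)\le C(1+|s-b|^{-1/2})$, we have
$|z(\nu)-p|\ge(\nu-\nu_0)^2/C$ whenever $|\nu-\nu_0|\le1$. For these $\nu$ we
also have $z(\nu)\le C(1+p)$. Because $|1-p^2/z^2|\ge|z-p|/z$, it follows that
$-\ell(\nu)\le\ln[C(1+p)/(\nu-\nu_0)^2]$. Integrating, we obtain for all real
$p$
\begin{equation}
|\Pi(p)|\le C\hbar^{-2}(1+|p|)\,e^{(u(p)-S)/\hbar}.
\end{equation}

\medskip\noindent
{\em The state.} Take the real and odd momentum wavefunction
\begin{equation}
G(p)=\Pi(p)\,\frac{\sin^4p}{p^3},\qquad
|G(p)|\le\frac{C\hbar^{-2}}{(1+|p|)^2}\,e^{(u(p)-S)/\hbar}
\quad(p\in\mathbb R).
\label{G}
\end{equation}
It is square integrable, has finite kinetic energy, and is of exponential type
at most $a/\hbar+4$. By the Paley--Wiener theorem its position wavefunction
vanishes for $|x|>a+4\hbar$. This implies
$|G(i\hbar)|\le C\hbar^{-1/2}\|G\|$, while the definition gives
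$|G(i\hbar)|\ge\hbar$. Together with Eq.~(\ref{G}) we have
\begin{equation}
\hbar^{3/2}/C\le\|G\|\le C\hbar^{-2},\qquad
\Big(\int_{|p|>b}|G|^2\ud p\Big)^{1/2}\le C\hbar^{-2}e^{-S/\hbar}.
\label{norms}
\end{equation}
Let $\varphi$ be the state with momentum wavefunction $G/\|G\|$. The first line
of Eq.~(\ref{states}) follows, and the normalization affects no exponential
rate.

\medskip\noindent
{\em The evolved wave.} The part of $G$ with $|p|\le\rho$ contributes to the
evolved wavefunction at the point $y+\hbar s$, $0\le s\le1$, the amount
\[
I(s)=(2\pi\hbar)^{-1/2}\int_\Gamma
G(p)\,e^{ips}\,e^{i(py-\tau p^2/2)/\hbar}\,\ud p .
\]
The function $Ge^{i\Theta/\hbar+4ip}$ is bounded and analytic in the upper
half-plane, and its modulus is at most $C\hbar^{-2}$ on the real axis. Hence
$|G|\le C\hbar^{-2}e^{(u-S)/\hbar}$ on $\Gamma$. Outside a fixed small disc
around $p_*$, the path therefore contributes $O(e^{(v-S-\delta)/\hbar})$ for
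some $\delta>0$.

Inside the disc, Eq.~(\ref{conv}) allows us to write the integrand as
\[
\frac{\sin^4p}{p^3}\,e^{ips}\,e^{-(S+i\tilde\Phi(p))/\hbar},
\]
where $\tilde\Phi$ is analytic and tends to $\Phi_y$ uniformly, together with
its derivatives. So $\tilde\Phi$ has a nondegenerate critical point
$\tilde p\to p_*$. We shift the straight piece of $\Gamma$ through $p_*$ so that
it passes through $\tilde p$. The short connecting pieces again contribute
$O(e^{(v-S-\delta)/\hbar})$. The first two factors of the integrand do not
vanish at $p_*$. Laplace's method thus gives
\[
|I(s)|=(C_s+o(1))\,e^{(\Im\tilde\Phi(\tilde p)-S)/\hbar}
=e^{(v-S+o(1))/\hbar},
\]
uniformly in $s$, with $1/C\le C_s\le C$.

By Eq.~(\ref{norms}), the part of $G$ with $|p|>\rho$ has norm at most
$C\hbar^{-2}e^{-S/\hbar}$. This is negligible in comparison, because $v>0$. The
norm of the evolved wavefunction on $[y,y+\hbar]$ is therefore
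$e^{(v-S+o(1))/\hbar}$, which proves the second line of Eq.~(\ref{states}).

\end{document}
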